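# A direct proof of scattering for the NLS with competing inhomogeneous nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Gou, Majdoub and Saanouni on scattering below the ground state for the Schrödinger equation with competing inhomogeneous nonlinearities. One virial inequality, with the multiplier $Rx/(R+|x|)$, and one application of the endpoint Strichartz estimate give a global spacetime bound. Time translation invariance then gives scattering in $H^1$. No scattering criterion, small-data theory or concentration compactness is needed. The proof also removes the restriction $b_j<3/2$ in dimension three, and the spacetime bound is polynomial in the inverse distance to the threshold.

## 1. Introduction

Consider

$$
i\partial_tu+\Delta u=F(u):=|x|^{-b_1}|u|^{p_1-2}u-|x|^{-b_2}|u|^{p_2-2}u,\qquad u(0)=u_0\in H^1(\mathbb R^N). \tag{1}
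$$

Put $\gamma_j=\frac N2(p_j-2)+b_j$ and assume

$$
N\ge3,\qquad 0<b_j<2,\qquad 2<p_j<\frac{2(N-b_j)}{N-2},\qquad 2<\gamma_1<\gamma_2. \tag{H}
$$

Write $2^*=\frac{2N}{N-2}$ and $2_*=\frac{2N}{N+2}$. Fix $\omega\ge0$, let $P_j(f)=\frac1{p_j}\int|x|^{-b_j}|f|^{p_j}$, and define

$$
\begin{aligned}
S(f)&=\tfrac12\|\nabla f\|_2^2+\tfrac\omega2\|f\|_2^2+P_1(f)-P_2(f),\\
K(f)&=\|\nabla f\|_2^2+\gamma_1P_1(f)-\gamma_2P_2(f),\\
m&=\inf\{S(f):\ f\in H^1\setminus\{0\},\ K(f)=0\}.
\end{aligned}
$$

**Theorem.** *Assume* (H), $S(u_0)<m$ *and* $K(u_0)>0$. *Then the solution of* (1) *is global, and there are $u_\pm\in H^1$ such that*

$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0.
$$

*Moreover,*

$$
\int_{\mathbb R}\|u(t)\|_{2^*}^2\,dt\le C\,\big(m-S(u_0)\big)^{-1-1/\varepsilon}, \tag{2}
$$

*where $\varepsilon>0$ depends only on $N,b_j,p_j$, and $C$ depends also on $\omega$ and $\|u_0\|_2$.*

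### Previous results

Gou, Majdoub and Saanouni [GMS, Theorem 1.7] obtained the scattering statement under the additional assumption $b_1,b_2<N/2$. For $\omega=0$ they define the threshold as an infimum over a larger space. Their threshold is therefore at most $m$, and our theorem contains that case too.

For a single focusing power, scattering below the ground state was first proved by concentration compactness [FG, MMZ, CFGM]. The simplest proofs we know are those of Murphy [Mu], for the three-dimensional cubic equation with $b<1/2$, and of Campos and Cardoso [CC], for $N\ge3$ and $b<\min\{2,N/2\}$.

The papers [GMS, Mu, CC] all follow the scheme of Dodson and Murphy [DM]:

1. A virial–Morawetz estimate, whose error grows with the length of the time interval, shows that the local mass is small along a sequence of times.
2. A version of Tao's scattering criterion [T], proved by splitting the Duhamel integral into recent and distant past, shows that a later free evolution is small.
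3. A small-data theory, which requires estimates on $\nabla F(u)$, gives scattering.

The same scheme underlies the scattering results with an inverse-square potential discussed in [MS], which include a three-dimensional single-power result for repulsive potentials and $0<b<2$.

### What is new

We choose a virial multiplier whose linear error has a favourable sign. The remaining error is at most $CR^{-\varepsilon}\|u(t)\|_{2^*}^2$, which the endpoint Strichartz estimate absorbs. This gives (2) directly, so steps 2 and 3 disappear. We also need no non-admissible Strichartz estimates and no facts about ground states.

To pass from (2) to $H^1$ scattering we compare $u(t+h)$ with $u(t)$. We never estimate $\nabla F(u)$, and so we also cover $N=3$ with $\max_j b_j\in[3/2,2)$. Neither this range nor the bound (2) is in [GMS].

Several ingredients are borrowed. Localized virial weights go back to Ogawa and Tsutsumi [OT], and applying coercivity to a cutoff of $u$ is from [DM]. The use of the decay of $|x|^{-b}$ in place of radial symmetry is from [MMZ, Mu]. The functional $J$ below is standard in potential-well arguments [IMN, GMS]. Deducing Strichartz bounds from local decay is familiar in linear theory [RS]. Trading space regularity for time regularity is an idea from the local theory of Kato [Ka] and Pecher [Pe].

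Sections 2–4 contain the proof. Appendix A justifies the usual virial identity at $H^1$ regularity. Appendix B, which the proof does not use, records the blow-up half of the dichotomy.

## 2. Preliminaries

Let $V_j(f)=|x|^{-b_j}|f|^{p_j-2}$ and $V=V_1+V_2$. Pointwise,

$$
|F(f)|\le V(f)|f|,\qquad |F(f)-F(g)|\lesssim \big(V(f)+V(g)\big)|f-g|. \tag{3}
$$

By (H), the numbers $\sigma_j=N(p_j-2)/(2-b_j)$ lie in $(2,2^*)$. Fix $2<\sigma_-<\sigma_+<2^*$ with $\sigma_1,\sigma_2\in(\sigma_-,\sigma_+)$. Put $Y=L^{\sigma_-}\cap L^{\sigma_+}$, so that $H^1\subset Y$.

**Lemma 1.** *There are $\varepsilon\in(0,1)$ and $a\in(N/2,N)$ such that*

$$
\|V(f)\|_{N/2}+\big\||x|^\varepsilon V(f)\big\|_{N/2}+\|V(f)\|_a\lesssim\|f\|_Y^{p_1-2}+\|f\|_Y^{p_2-2}.
$$

*Proof.* Let $(\beta,c,\eta)$ be close to $(b_j,N/2,0)$, with $0<\eta<\beta$. The function $|x|^{-\beta}$ belongs to $L^{N/(\beta+\eta)}$ on the unit ball and to $L^{N/(\beta-\eta)}$ outside it. By Hölder's inequality,

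$$
\big\||x|^{-\beta}|f|^{p_j-2}\big\|_c\lesssim\|f\|_{s_+}^{p_j-2}+\|f\|_{s_-}^{p_j-2},\qquad \frac{p_j-2}{s_\pm}=\frac1c-\frac{\beta\pm\eta}N.
$$

Both $s_\pm$ are close to $\sigma_j$, so they lie in $[\sigma_-,\sigma_+]$. Take $(\beta,c)=(b_j,N/2)$, $(b_j-\varepsilon,N/2)$ and $(b_j,a)$. ∎

We use three standard tools.

**Strichartz estimates** [KT]. Call $(q,\rho)$ admissible if $\frac2q+\frac N\rho=\frac N2$ and $2\le\rho\le2^*$. If $i\partial_tv+\Delta v=G$ on an interval $I\ni t_0$, then for any two admissible pairs

$$
\|v\|_{L^q(I;L^\rho)}\lesssim\|v(t_0)\|_2+\|G\|_{L^{\tilde q'}(I;L^{\tilde\rho'})},
$$

with a constant independent of $I$.

**Local theory** [Ca, Theorem 4.3.1]. Suppose that $F$ is the gradient of a real $C^1$ functional on $H^1$, that $\operatorname{Im}(\bar fF(f))=0$, and that for some $\rho\in[2,2^*)$ the map $F:H^1\to L^{\rho'}$ satisfies

$$
\|F(f)-F(g)\|_{\rho'}\lesssim\|f-g\|_\rho\quad\text{on bounded subsets of }H^1. \tag{4}
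$$

Then there is a unique maximal solution $u\in C(I;H^1)$. It conserves mass and energy, and it is global if it stays bounded in $H^1$.

Our $F$ is the gradient of $P_1-P_2$, and (4) follows from (3) and Lemma 1 with $\rho=2a/(a-1)$. In particular, $S(u(t))$ is constant.

**The virial identity** (see Appendix A). Write $r=|x|$. Let $\chi=\chi(r)$ be bounded, with $X=\chi x\in W^{2,\infty}$. Then $Z(t)=\operatorname{Im}\int\bar u\,X\cdot\nabla u$ satisfies

$$
Z'=Q(u)+\int\big(c_1V_1(u)-c_2V_2(u)\big)|u|^2, \tag{5}
$$

where

$$
Q(f)=\int 2\chi|\nabla f|^2+2r\chi'|\partial_rf|^2+\tfrac12\nabla(\operatorname{div}X)\cdot\nabla|f|^2,\qquad
c_j=\frac{(p_j-2)\operatorname{div}X+2b_j\chi}{p_j}.
$$

## 3. Coercivity and the virial inequality

Define

$$
J(f)=S(f)-\frac{K(f)}{\gamma_1}=\Big(\frac12-\frac1{\gamma_1}\Big)\|\nabla f\|_2^2+\frac\omega2\|f\|_2^2+\Big(\frac{\gamma_2}{\gamma_1}-1\Big)P_2(f).
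$$

All three terms are nonnegative. For $f\neq0$ and $f_\lambda(x)=\lambda^{N/2}f(\lambda x)$, the quantity

$$
K(f_\lambda)=\lambda^2\|\nabla f\|_2^2+\lambda^{\gamma_1}\gamma_1P_1(f)-\lambda^{\gamma_2}\gamma_2P_2(f)
$$

is positive for small $\lambda$ and negative for large $\lambda$. In particular $m<\infty$.

**Lemma 2.** *Let $0<s<m$. If $J(f)\le s$, then*

$$
K(f)\ge\delta\|\nabla f\|_2^2,\qquad \delta=1-(s/m)^{(\gamma_1-2)/\gamma_2}.
$$

*Proof.* Assume $f\ne0$ and let $\Lambda=(m/s)^{1/\gamma_2}>1$. For $0<\lambda<\Lambda$ we have $J(f_\lambda)\le\max\{1,\lambda^{\gamma_2}\}\,s<m$. Since $J=S$ where $K=0$, it follows that $K(f_\lambda)\ne0$ for these $\lambda$. By continuity $K(f_\Lambda)\ge0$, and so

$$
0\le\Lambda^{-\gamma_1}K(f_\Lambda)\le K(f)-(1-\Lambda^{2-\gamma_1})\|\nabla f\|_2^2. \qquad∎
$$

**Lemma 3.** *Let $\chi=R/(R+r)$ with $R>0$. Every solution of* (1) *satisfies*

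$$
Z'\ge2K(\chi u)-C\int(1-\chi)V(u)|u|^2,
$$

*where $C$ depends only on $N,b_j,p_j$.*

*Proof.* Direct computation gives

$$
\chi'=-\frac{\chi^2}R,\qquad r\chi'=\chi^2-\chi,\qquad \operatorname{div}X=(N-1)\chi+\chi^2,\qquad -\Delta\chi=\frac{\chi^2(N-3+2\chi)}{Rr}.
$$

Here $X\in W^{2,\infty}$ and $\chi$ is Lipschitz, so the integrations by parts below produce no term at the origin. The integrals converge by Hardy's inequality.

Since $r\chi'\le0$ and $|\partial_ru|\le|\nabla u|$, the first two terms in the integrand of $Q(u)$ add up to at least $2\chi^2|\nabla u|^2$. The identity

$$
\int\chi^2|\nabla u|^2=\|\nabla(\chi u)\|_2^2+\int\chi\Delta\chi\,|u|^2
$$

therefore gives $Q(u)\ge2\|\nabla(\chi u)\|_2^2+\int U|u|^2$, where

$$
U=2\chi\Delta\chi-\tfrac12\Delta\big((N-1)\chi+\chi^2\big)=\Big(\frac{N-1}2-\chi\Big)(-\Delta\chi)-|\nabla\chi|^2.
$$

Because $N\ge3$, we have $\frac{N-1}2-\chi\ge1-\chi=r\chi/R$. Hence

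$$
U\ge\frac{r\chi}R\cdot\frac{2\chi^3}{Rr}-\frac{\chi^4}{R^2}=\frac{\chi^4}{R^2}\ge0.
$$

It remains to compare the nonlinear terms. The coefficient of $\pm V_j(u)|u|^2$ is $c_j$ in (5), and it is $2\gamma_j\chi^{p_j}/p_j$ in $2K(\chi u)$. Both are Lipschitz functions of $\chi\in[0,1]$, and both equal $2\gamma_j/p_j$ at $\chi=1$. They therefore differ by $O(1-\chi)$. ∎

## 4. Proof of the theorem

Since $\bar u(-t)$ also solves the equation, it suffices to treat positive times. Constants in this section depend only on $N,b_j,p_j,\omega$ and $\|u_0\|_2$.

By the conservation laws, $u(t)\ne0$ and $S(u(t))<m$. Thus $K(u(t))$ never vanishes and remains positive, which gives

$$
0<J(u(t))\le S(u_0)<m.
$$

So $u$ is global and $\|u(t)\|_{H^1}\lesssim1$.

### Step 1. The spacetime bound

Put $d=m-S(u_0)$, and take $\chi=R/(R+r)$ with $R\ge1$. Since $0<\chi\le1$ and $|\nabla\chi|\le1/R$,

$$
J(\chi u(t))\le J(u(t))+C_0/R\le m-d/2\qquad\text{if }R\ge 2C_0/d.
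$$

For such $R$, Lemma 2 and Sobolev's inequality give $K(\chi u)\gtrsim d\,\|\chi u\|_{2^*}^2$.

Next, $1-\chi\le\min\{1,r/R\}\le(r/R)^\varepsilon$. By Lemma 1,

$$
\|V(u)\|_{N/2}\lesssim1,\qquad\|(1-\chi)V(u)\|_{N/2}\lesssim R^{-\varepsilon}. \tag{6}
$$

For $T<\infty$ set

$$
A=\|u\|_{L^2([0,T];L^{2^*})},\qquad B=\|\chi u\|_{L^2([0,T];L^{2^*})}.
$$

Both are finite by Sobolev's inequality. Since $|X|\le R$, we have $|Z|\lesssim R$. Integrating Lemma 3 over $[0,T]$ and using Hölder's inequality with (6), we get

$$
d\,B^2\lesssim R+R^{-\varepsilon}A^2.
$$

On the other hand, $|F(u)|\le V(u)|\chi u|+(1-\chi)V(u)|u|$. The endpoint Strichartz estimate and (6) give

$$
A\lesssim1+\|F(u)\|_{L^2([0,T];L^{2_*})}\lesssim1+B+R^{-\varepsilon}A.
$$

Combining these two inequalities, and using $d<m$ and $R\ge1$, we obtain

$$
A^2\le C_1d^{-1}\big(R+R^{-\varepsilon}A^2\big).
$$

Choose $R=C_2d^{-1/\varepsilon}$, with $C_2$ so large that $R\ge\max\{1,2C_0/d\}$ and $C_1d^{-1}R^{-\varepsilon}\le\frac12$. Then $A^2\lesssim d^{-1-1/\varepsilon}$ for every $T$. This proves (2).

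### Step 2. Scattering in $L^2$

By (2) and (6), $F(u)\in L^2([0,\infty);L^{2_*})$. By the Strichartz estimate, $e^{-it\Delta}u(t)$ is Cauchy in $L^2$ as $t\to\infty$. It is bounded in $H^1$, so its limit $u_+$ belongs to $H^1$.

By interpolation, $u(t)-e^{it\Delta}u_+\to0$ in $Y$. Also $e^{it\Delta}u_+\to0$ in $Y$, by the dispersive estimate and the density of Schwartz functions in $H^1$. Lemma 1 now gives

$$
\|V(u(t))\|_{N/2}\to0\qquad(t\to\infty). \tag{7}
$$

### Step 3. Scattering in $H^1$

Let $D_h=e^{ih\Delta}-1$. We have

$$
\|f\|_{H^1}^2\simeq\|f\|_2^2+\int_0^1\|D_hf\|_2^2\,\frac{dh}{h^2}. \tag{8}
$$

This follows from Plancherel's theorem, because

$$
\int_0^1|e^{-ih|\xi|^2}-1|^2\,\frac{dh}{h^2}=|\xi|^2\int_0^{|\xi|^2}|e^{-i\tau}-1|^2\,\frac{d\tau}{\tau^2}.
$$

For $h\in(0,1)$ let $w_h(t)=u(t+h)-u(t)$. By (3) and the Strichartz estimate, with all spacetime norms taken over $[T,\infty)$,

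$$
\|w_h\|_{L^\infty L^2}+\|w_h\|_{L^2L^{2^*}}\lesssim\|w_h(T)\|_2+\sup_{t\ge T}\|V(u(t))\|_{N/2}\,\|w_h\|_{L^2L^{2^*}}.
$$

The last norm is finite by (2). By (7) we can fix $T$, independent of $h$, so large that the last term is absorbed. Thus

$$
\|w_h(t)\|_2\lesssim\|w_h(T)\|_2\qquad(t\ge T). \tag{9}
$$

We next compare $w_h$ with $D_hu$. By Lemma 1, $F(u(t))$ is bounded in $L^{\tilde\rho'}$, where $1/\tilde\rho'=1/a+1/2^*$. Since $N/2<a<N$, we have $2<\tilde\rho<2^*$. The admissible pair $(\tilde q,\tilde\rho)$ therefore has $\theta:=1/\tilde q'>\frac12$. Duhamel's formula and the Strichartz estimate on $[t,t+h]$ give

$$
\|w_h(t)-D_hu(t)\|_2=\|u(t+h)-e^{ih\Delta}u(t)\|_2\lesssim h^\theta. \tag{10}
$$

Put $g(t)=e^{-it\Delta}u(t)-u_+$. By (9) and (10), for all $t\ge T$,

$$
\|D_hg(t)\|_2\lesssim\|D_hu(T)\|_2+\|D_hu_+\|_2+h^\theta.
$$

The right side does not depend on $t$. It belongs to $L^2\big((0,1),dh/h^2\big)$, by (8) and $\theta>\frac12$. For each $h$, the left side is at most $2\|g(t)\|_2$, which tends to zero by Step 2. Dominated convergence in (8) gives $\|g(t)\|_{H^1}\to0$. This proves the theorem. ∎

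**Remark.** The proof also applies to a single focusing power, for every $0<b<2$ and every intercritical exponent. Delete $V_1$ and $P_1$, and let $\gamma_1$ be any number in $(2,\gamma_2)$.

## Appendix A. The virial identity for $H^1$ solutions

Identity (5) is the one used in [Mu, CC, GMS]. We include the routine approximation argument to show that it needs no further restriction on $b_j$ and no more smoothness of $X$.

Suppose $v\in C(I;H^1)$ solves $i\partial_tv+\Delta v=G\in C(I;L^2)$. Then

$$
\frac d{dt}\operatorname{Im}\int\bar v\,X\cdot\nabla v=Q(v)+\operatorname{Re}\int\bar G\,(2X\cdot\nabla v+v\operatorname{div}X). \tag{11}
$$

For spatial mollifications of $v$ and $G$ this is an integration by parts. The general case follows because every expression involved is continuous on $H^1\times L^2$.

Define $F_n$ by replacing $V_j$ with $\min\{V_j,n\}$ in $F$. It is Lipschitz on $L^2$ and satisfies (3) and (4) uniformly in $n$. Let $u_n$ be the corresponding solution with datum $u_0$. It is global, since its potential energy is $O(n\|u_0\|_2^2)$.

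We claim that $u_n\to u$ in $C(I;H^1)$ for each compact interval $I\ni0$ in the lifespan of $u$. Let $I_n\ni0$ be the largest subinterval of $I$ on which $\|u_n-u\|_{H^1}\le1$. Take $\rho$ as in (4) and $(q,\rho)$ admissible, so that $q>2$. By dominated convergence, $F_n(u)\to F(u)$ in $L^{q'}(I;L^{\rho'})$. Applying (4) and the Strichartz estimate on a bounded number of short intervals gives $\sup_{I_n}\|u_n-u\|_2\to0$. By interpolation the same holds in $L^\rho$.

Since $u(I)$ is compact in $H^1$, the potential energies then converge uniformly on $I_n$. By energy conservation, so do the kinetic energies. Using compactness once more, we get $\sup_{I_n}\|u_n-u\|_{H^1}\to0$. Hence $I_n=I$ for large $n$, and the claim follows.

Now apply (11) to $u_n$, and put

$$
H_{j,n}(x,s)=\int_0^s\min\{|x|^{-b_j}\tau^{p_j-2},n\}\,\tau\,d\tau.
$$

After an integration by parts, the $j$-th nonlinearity contributes

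$$
\pm\int\Big[(s\partial_sH_{j,n}-2H_{j,n})\operatorname{div}X-2X\cdot\nabla_xH_{j,n}\Big]_{s=|u_n|}\,dx.
$$

The integrand is $O(|x|^{-b_j}|u_n|^{p_j})$ uniformly in $n$, and it equals $c_jV_j(u_n)|u_n|^2$ wherever $V_j(u_n)<n$. The majorants converge in $L^1(I\times\mathbb R^N)$. Integrating in time and using dominated convergence along a subsequence gives (5).

## Appendix B. The blow-up half of the dichotomy

For completeness we prove [GMS, Theorem 1.5]. The method is the classical one of [Gl, OT], as in [GMS], and we claim no novelty for it.

**Proposition.** *Assume* (H), $S(u_0)<m$ *and* $K(u_0)<0$. *Then $u$ blows up in finite time in each of the following cases:*

1. $|x|u_0\in L^2$;
2. $u_0$ *is radial and* $p_1,p_2\le6$;
3. $p_1,p_2\le2+4/N$.

*Proof.* As before, $K(u(t))$ keeps its sign. The functional

$$
\tilde J(f)=S(f)-\frac{K(f)}{\gamma_2}=\Big(\frac12-\frac1{\gamma_2}\Big)\|\nabla f\|_2^2+\frac\omega2\|f\|_2^2+\Big(1-\frac{\gamma_1}{\gamma_2}\Big)P_1(f)
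$$

increases along $\lambda\mapsto f_\lambda$. Since $K(u(t)_\lambda)=0$ for some $\lambda<1$, we get $\tilde J(u(t))\ge m$. Also $\tilde J(u)\gtrsim\|\nabla u\|_2^2$. Hence, for some $c>0$,

$$
K(u)=\gamma_2\big(S(u_0)-\tilde J(u)\big)\le-c\,(1+\|\nabla u\|_2^2).
$$

In (5) take $\chi=\varphi(r/R)$ with $R\ge1$, where $\varphi$ is smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. This gives

$$
Z'\le2K(u)+CR^{-2}+C\sum_jR^{-b_j}\int_{r>R}|u|^{p_j}.
$$

In cases 2 and 3 the integrals are $O(1+\|\nabla u\|_2^2)$. In case 2 this follows from the radial bound $\|u\|_{L^\infty(r>1)}^2\lesssim\|u\|_2\|\nabla u\|_2$, and in case 3 from the Gagliardo–Nirenberg inequality. Since $|Z|\lesssim R\|\nabla u\|_2$, a large fixed $R$ gives $Z'\le-c_R(1+Z^2)$ with $c_R>0$. As $\arctan Z$ is bounded, the lifespan is finite.

In case 1, suppose $u$ exists on $[0,T]$. The integrals are bounded there, so $Z'\le-c$ on $[0,T]$ for large $R$. The weight $\psi(r)=\int_0^r\tau\chi(\tau)\,d\tau$ satisfies $0\le\psi\le r^2/2$ and $\frac d{dt}\int\psi|u|^2=2Z$. Therefore

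$$
0\le\tfrac12\|xu_0\|_2^2+2T\|xu_0\|_2\|\nabla u_0\|_2-cT^2,
$$

which bounds $T$. ∎

The proposition and its proof remain valid for $N=1,2$, with $0<b_j<N$ and the upper bound on $p_j$ in (H) dropped. Indeed, Hölder's inequality then bounds $V(f)$ in $L^a$ on bounded subsets of $H^1$, for $a>1$ close to $1$. This and the non-endpoint Strichartz estimates are all that the local theory and Appendix A require.
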